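# Every singular value of a randomly rotated perturbation of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges and Nadakuditi found the limits of the extreme singular values of $X+P$ when $P$ is an isotropic perturbation of fixed rank. We prove a nonasymptotic theorem for every rank and every singular value. If $X,\Theta$ are arbitrary $n\times m$ matrices and $U,V$ are Haar orthogonal or unitary, then all singular values of $X+U\Theta V^*$ lie within $C\min(\|X\|,\|\Theta\|)(\log m)^{3/4}/\sqrt n$ of the corresponding quantiles of the rectangular free convolution, with high probability. No regularity of the spectra is assumed. For square matrices the bound is optimal up to a factor $(\log n)^{1/4}$. We also determine singular vector overlaps for every rank, and extend the original explicit formula to rank $o(n)$, uniformly across the phase transition.

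## 1. Introduction

Throughout, $2\le n\le m$. An $n\times m$ matrix $M$ has singular values $\sigma_1(M)\ge\dots\ge\sigma_n(M)$, with empirical distribution $\mu_M$. Eigenvalues $\lambda_i$ are also ordered decreasingly. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Constants $C,c>0$ are universal unless stated otherwise.

For $z>\|X\|$ put
$$\varphi(z)=\int\frac{z\,d\mu_X(x)}{z^2-x^2},\qquad \tilde\varphi(z)=\frac nm\varphi(z)+\frac{m-n}{mz},\qquad D_X=\varphi\tilde\varphi .$$
The main theorem of Benaych-Georges and Nadakuditi [7] assumes that $n/m$ and $\mu_X$ converge, and that $\|X\|$ tends to the right edge $b$ of the limit measure. Let $D=\lim D_X$. For an independent isotropic perturbation $P=\sum_{i\le r}\theta_iu_iv_i^*$ of fixed rank, it states that almost surely
$$\sigma_i(X+P)\to\rho(\theta_i),\qquad \rho(\theta)=\begin{cases}D^{-1}(\theta^{-2})&\text{if }\theta^{-2}<D(b^+),\\ b&\text{otherwise.}\end{cases}\tag{1}$$

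### 1.1 Results

Let $X,\Theta$ be deterministic real or complex $n\times m$ matrices. Let $U,V$ be independent Haar matrices, orthogonal in the real case and unitary in the complex case. Set
$$P=U\Theta V^*,\qquad Y=X+P.$$
By conditioning, this covers any independent signal and noise, one of which is bi-invariant.

Let $P^{(k)}=U_k(\Theta\otimes I_k)V_k^*$ with $U_k,V_k$ Haar unitary, and let $Y^{(k)}=X\otimes I_k+P^{(k)}$. By asymptotic freeness ([6], and [15] when $n=m$), normalized traces of words in these matrices and their adjoints converge in probability as $k\to\infty$. In particular, $\mu_{Y^{(k)}}$ converges to the rectangular free convolution
$$\mu=\mu_X\boxplus_{n/m}\mu_\Theta ,$$
viewed as a measure on $[0,\infty)$. It can be computed from $D_X$ and $D_\Theta$ [7, §2.5]. Define
$$\gamma(u)=\inf\{x:\mu((x,\infty))\le u\},\qquad \gamma_i=\gamma\Big(\frac{i-1/2}{n}\Big),\qquad \delta_t=\frac{(\log m)^{3/4}+t}{\sqrt n}.$$

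**Theorem 1 (all ranks, all singular values).** For every $t>0$, with probability at least $1-e^{-t^2}$,
$$|\sigma_i(Y)-\gamma(u)|\le C\min(\|X\|,\|\Theta\|)\,\delta_t\qquad\text{for all } i\le n\text{ and all }u\in\Big(\frac{i-1}n,\frac in\Big).$$
The same holds, with $m=n$, for the eigenvalues of $X+U\Theta U^*$ when $X,\Theta$ are Hermitian and $\mu$ is the free additive convolution of their eigenvalue distributions.

This is a bound on the $\infty$-Wasserstein distance between $\mu_Y$ and $\mu$. It covers any number of outliers, critical spikes, outliers in inner gaps and the smallest singular values.

For singular vectors, fix $h:[0,\infty)\to[0,1]$. Let $\mu_h\le\mu$ be the free overlap measure on $(0,\infty)$, determined by
$$\int x^{2l}\,d\mu_h(x)=\lim_{k\to\infty}\frac1{kn}\mathbb E\operatorname{Tr}\big[h(P^{(k)}P^{(k)*})(Y^{(k)}Y^{(k)*})^l\big],\qquad l\ge1 .$$

**Theorem 2 (singular vectors).** Let $\mathcal I=\{p,\dots,q\}\subset\{1,\dots,n\}$ and $\Gamma=\min(\gamma_{p-1}-\gamma_p,\ \gamma_q-\gamma_{q+1})$, where $\gamma_0=\infty$ and $\gamma_{n+1}=0$. Suppose $\Gamma>C\|\Theta\|\delta_t$. With probability at least $1-e^{-t^2}$, the left singular vectors $\tilde u_i$ of $Y$ satisfy
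$$\frac1{|\mathcal I|}\Big|\sum_{i\in\mathcal I}\tilde u_i^*h(PP^*)\tilde u_i-n\,\mu_h\big([\gamma_q-\tfrac\Gamma2,\gamma_p+\tfrac\Gamma2]\big)\Big|\le C\Big(1+\frac{\|\Theta\|}{\Gamma}\Big)\delta_t\log n .$$
The same holds for right singular vectors, using $P^*P$ and $Y^*Y$ throughout.

Taking $h$ to be the indicator of $\{\theta_i^2\}$ gives the overlaps studied in [7].

The last theorem uses the two models of [7], which need not be rotationally invariant. Let $G_u,G_v$ be independent $n\times r$ and $m\times r$ matrices with i.i.d. entries. Their common law $\nu$ has mean zero and variance one, and satisfies a log-Sobolev inequality. The vectors $u_i,v_i$ are either the columns of $G_u/\sqrt n$ and $G_v/\sqrt m$, or their Gram–Schmidt orthonormalizations. Since $D_X$ decreases from $\infty$ to $0$ on $(\|X\|,\infty)$, the number $\rho_X(\theta)=D_X^{-1}(\theta^{-2})$ is defined for all $\theta>0$.

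**Theorem 3 (explicit formula at sublinear rank).** There are $c,C>0$ depending only on $\nu$ with the following property. Let $X$ be arbitrary, $\theta_1\ge\dots\ge\theta_r>0$, $t>0$ and $r+t\le cn$. With probability at least $1-e^{-t}$, for all $i\le r$,
$$\Big|\max\Big\{\sigma_i\Big(X+\sum_{j\le r}\theta_ju_jv_j^*\Big),\ \|X\|\Big\}-\rho_X(\theta_i)\Big|\le C\theta_i\sqrt{\frac{r+t}n}.$$
Consequently, under the hypotheses of [7] on $X$, (1) holds uniformly in $i\le r$ whenever $r=o(n)$ and $\theta_1$ stays bounded.

### 1.2 The best previous results

- **Qualitative results.** Collins and Male [8] proved convergence of the spectrum as a set for polynomials in Haar unitary and strongly convergent deterministic matrices. See [16, Proposition D.3] for the orthogonal case. Belinschi, Bercovici, Capitaine and Février [5] located the outliers created by finitely many spikes in Hermitian models. These results give no rate.
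- **Bounds on the spectrum as a set.** For polynomials in Haar unitary and bounded deterministic matrices, Parraud [14] showed that every eigenvalue is within $n^{-\alpha}$ of the free spectrum, for each $\alpha<1/2$. He also bounded the norm from above with error $n^{-1/2}(\log n)^{3/2}$. For general Gaussian matrices, [2, 3] bound the Hausdorff distance to the free spectrum. These statements do not locate the eigenvalue of a prescribed index.
- **Bounds for each index.** Bao, Erdős and Schnelli [4] proved optimal rigidity for $A+UBU^*$. They require both spectra to approximate regular densities supported on single intervals, without outliers.
- **Growing rank.** Huang [11] obtained the error $\sqrt{r/n}$ for Hermitian perturbations of rank $o(n)$, for outliers at a fixed distance from the unperturbed spectrum. For rank proportional to $n$, limiting densities and overlaps are computed in the physics literature [10, 12].

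To my knowledge, Theorem 1 is the first bound that locates every ordered singular value or eigenvalue with no assumption on the two summands. For sums, it also improves the rates of [14] and includes the orthogonal case. Theorem 3 is a rectangular counterpart of Huang's theorem with no separation hypothesis. Under their additional assumptions, local laws such as [4], and [9] for i.i.d. noise and fixed rank, give finer errors than ours.

### 1.3 Sharpness

Take $m=n$, $\Theta=I$ and $X=s\operatorname{diag}(n,\dots,1)$ in the real case. As $s\to\infty$, $\sigma_i(Y)-s(n+1-i)$ tends uniformly to $W_{ii}$, where $W=UV^T$ is Haar orthogonal. By symmetry, $\mathbb E\max_i|W_{ii}-c_i|\ge\mathbb E\max_i|W_{ii}|$ for any constants $c_i$.

Let $G$ be an independent standard Gaussian matrix. Then $WG$ has the law of $G$, and $G/\|G\|$ is a convex combination of orthogonal matrices. This gives the Marcus–Pisier comparison
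$$\mathbb E\max_i|G_{ii}|\le\mathbb E\|G\|\cdot\mathbb E\max_i|W_{ii}|.$$
Hence, for large $s$, every deterministic prediction has expected maximal error at least $c\sqrt{(\log n)/n}$. Theorem 1 is therefore optimal up to a factor $(\log n)^{1/4}$. I do not know whether this factor can be removed.

### 1.4 Method

We compare the model with the same model in twice the dimension, joining the two by heat flow on the orthogonal group. Along the flow, a smoothed eigenvalue counting function satisfies $|\partial_tF|\le v(t)|\partial_xF|$. So all its level sets move slowly, whatever the density of eigenvalues.

Interpolation towards larger matrices and Brownian motion on the group are used in [2, 14]. Lemma 6 is an algebraic form of the Bakry–Émery commutation formula. Lemma 7 is in the spirit of the asymmetric Brascamp–Lieb inequality of Menz and Otto.

## 2. Reduction to a doubling estimate

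Let $A,B$ be real symmetric matrices of size $d=n+m$, and let
$$H=A+WBW^*,\qquad W=U\oplus V .$$
We also allow a single block $W=U$, in which case $d=m=n$. We say that $H$ has type O, SO or U according to the groups on which its independent blocks are Haar distributed. Its *$k$-fold amplification* is the same model built from $A\otimes I_k$ and $B\otimes I_k$, with blocks of sizes $kn$ and $km$. We write $H^{(k)}$ for the amplification of type U.

We use the following concentration inequality [13, Theorem 5.17]. On a product of special orthogonal or unitary groups of sizes at least $n$, a function $\Phi$ that is $L$-Lipschitz for the Hilbert–Schmidt norm satisfies
$$\mathbb P(|\Phi-\mathbb E\Phi|>s)\le2e^{-cns^2/L^2}.\tag{2}$$
Each $\lambda_i(H)$ is $2\|B\|$-Lipschitz in $W$.

**Proposition 4.** Let $H$ have type SO or U, and let $\hat H$ be its $2$-fold amplification of type SO. Then
$$|\mathbb E\lambda_i(H)-\mathbb E\lambda_j(\hat H)|\le C\|B\|\delta_0\qquad\text{for } i\le d,\ j\in\{2i-1,2i\}.$$

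This is proved in Sections 3 and 4.

**Corollary 5.** Let $H$ have any of the three types. With probability at least $1-e^{-t^2}$,
$$|\lambda_i(H)-\mathbb E\lambda_j(H^{(k)})|\le C\|B\|\delta_t$$
for all $i$, all powers of two $k$, and all $(i-1)k<j\le ik$.

*Proof.* For types SO and U, iterate Proposition 4 to pass from $H$ to its $2k$-fold amplification of type SO. One more application compares that amplification with $H^{(k)}$. The errors are summable:
$$\sum_{l\ge0}\frac{(\log 2^lm)^{3/4}}{\sqrt{2^ln}}\le C\delta_0 .$$
Now apply (2) and a union bound over $i$.

For type O, write $W=W'\Sigma$, where $W'$ has type SO and $\Sigma$ is an independent diagonal sign matrix. Condition on $\Sigma$ and replace $B$ by $\Sigma B\Sigma$. This does not change the law of $H^{(k)}$. ∎

**Proof of Theorem 1.** By invariance we may take $X,\Theta$ real and diagonal. Exchanging them does not change the law of the singular values, so it suffices to prove the bound with the factor $\|\Theta\|$. Put
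$$A=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad B=\begin{pmatrix}0&\Theta\\\Theta^T&0\end{pmatrix}.\tag{3}$$
Then $\lambda_i(H)=\sigma_i(Y)$ for $i\le n$, and $\lambda_j(H^{(k)})=\sigma_j(Y^{(k)})$ for $j\le kn$.

At each continuity point $u$ of $\gamma$, the bounded variables $\sigma_{\lceil ukn\rceil}(Y^{(k)})$ converge in probability to $\gamma(u)$. So do their means. Corollary 5 gives the claim for these $u$, and monotonicity of $\gamma$ gives it on each whole open interval. The Hermitian case is the same argument with one block. ∎

## 3. Three lemmas

### 3.1 Derivatives of the heat semigroup

Let $G\subset SO(N)$ be a closed connected subgroup with Lie algebra $\mathfrak g$. Let $(\xi_\alpha)$ be an orthonormal basis of $\mathfrak g$ for $\langle\xi,\zeta\rangle=\operatorname{Tr}\xi^T\zeta$. Put
$$\ell_\alpha\psi(y)=\partial_u\psi(e^{u\xi_\alpha}y)|_{u=0},\qquad r_\alpha\psi(y)=\partial_u\psi(ye^{u\xi_\alpha})|_{u=0},\qquad\nabla\psi=\sum_\alpha(r_\alpha\psi)\xi_\alpha .$$
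The Laplacian $\Delta=\sum\ell_\alpha^2=\sum r_\alpha^2$ commutes with left and right translations.

Write $\operatorname{ad}_\alpha=[\xi_\alpha,\cdot]$. For a symmetric linear map $T$ on $\mathfrak g$, define
$$\Omega T=\sum_\alpha[\operatorname{ad}_\alpha,[\operatorname{ad}_\alpha,T]],\qquad \mathcal D_T\psi=\operatorname{Tr}_{\mathfrak g}(T\operatorname{Hess}\psi),$$
where $\operatorname{Hess}\psi$ is the Hessian of $\zeta\mapsto\psi(e^\zeta)$ at $0$. Thus $\mathcal D_{\rm Id}\psi=\Delta\psi(I)$.

Let $(L_t,R_t)$ be the left-invariant diffusion on $G\times G$, started at $(I,I)$, with generator $\frac14\sum_\alpha(r_\alpha^{(1)}-r_\alpha^{(2)})^2$. The superscripts indicate the factor.

**Lemma 6.** Let $\psi$ be smooth and put $\psi_t(y)=\mathbb E\psi(L_tyR_t^{-1})$.

1. $e^{t\Delta}\psi(I)=\psi_t(I)$.
2. If $\sum\operatorname{ad}_\alpha^2=-\lambda\,{\rm Id}$, then $\sup\|\nabla e^{t\Delta}\psi\|\le e^{-\lambda t/4}\sup\|\nabla\psi\|$.
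3. If $\Omega T=-\lambda T$, then $\mathcal D_Te^{t\Delta}\psi=e^{-\lambda t/4}\mathcal D_T\psi_t$.

*Proof.* By density in $C^2(G)$, we may assume that $\psi$ is a polynomial in the matrix entries. All operators below then act on a finite-dimensional space.

Put $\Delta_\pm=\frac14\sum(\ell_\alpha\pm r_\alpha)^2$. These operators sum to $\Delta$ and commute with $\Delta$, so they commute with each other. The generator of $(L_t,R_t)$ acts on $\psi(LyR^{-1})$ as $\Delta_+$ acts in the variable $y$. Hence $\psi_t=e^{t\Delta_+}\psi$, and
$$e^{t\Delta}\psi=e^{t\Delta_-}\psi_t .$$

The field $\ell_\alpha-r_\alpha$ generates conjugation, which is linear in exponential coordinates. So $\Delta_-$ acts separately on the value, gradient and Hessian at $I$. It acts on them by $0$, $\frac14\sum\operatorname{ad}_\alpha^2$ and $\frac14\Omega$ respectively. Since $\Omega$ is self-adjoint, claims 1 and 3 follow. Under the hypothesis of claim 2 we get
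$$\nabla e^{t\Delta}\psi(I)=e^{-\lambda t/4}\,\mathbb E\big[R_t^{-1}\nabla\psi(L_tR_t^{-1})R_t\big].$$
Applying this to the left translates of $\psi$ proves claim 2. ∎

### 3.2 A covariance inequality

Let $N\ge6$ be even. Fix $\varepsilon=1$ (the real case) or $\varepsilon=-1$ (the complex case), and put respectively
$$J=I_{N/2}\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{or}\qquad J=I_{N/2}\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Then $J^T=J^{-1}=\varepsilon J$ and $\operatorname{Tr}J=0$. Let $K_N$ be the identity component of the centralizer of $J$ in $SO(N)$, with Lie algebra $\mathfrak k$. It is $SO(N/2)^2$ in the real case and $U(N/2)$ in the complex case.

We view a product of special orthogonal groups as a group of block-diagonal matrices. A random element $g$ of such a product *satisfies* $\mathrm{CI}(a)$ if, for all smooth real functions $\Phi,\Psi$ on the product,
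$$|\operatorname{Cov}(\Phi(g),\Psi(g))|\le a\;\mathbb E\|\nabla\Phi(g)\|_1\;\sup\|\nabla\Psi\|.$$
By the law of total covariance, a tuple of independent elements satisfying $\mathrm{CI}(a_i)$ satisfies $\mathrm{CI}(\sum a_i)$.

**Lemma 7.** Haar elements of $SO(N)$ and of $K_N\subset SO(N)$ satisfy $\mathrm{CI}(C/N)$. For $G=SO(N)$, the pair $(L_t,R_t)$ satisfies $\mathrm{CI}(t)$.

*Proof.* For the subgroups $SO(N)$, $SO(N/2)^2$ and $SU(N/2)$ of $SO(N)$, we have $\sum\operatorname{ad}_\alpha^2=-\lambda\,{\rm Id}$ with $\lambda=N-2$, $N/2-2$ and $N/2$ respectively. On each of them,
$$\operatorname{Cov}(\Phi,\Psi)=\int_0^\infty\mathbb E\langle\nabla\Phi,\nabla e^{t\Delta}\Psi\rangle\,dt .$$
Lemma 6(2) gives the inequality with constant $4/\lambda$, for gradients taken in the subgroup. These gradients are orthogonal projections of the gradients in $SO(N)$. The projections are built from the maps $\zeta\mapsto\frac12(\zeta+J\zeta J^T)$ and $\zeta\mapsto\zeta-\langle J,\zeta\rangle J/N$, which have norm at most $2$ for both matrix norms. This proves $\mathrm{CI}(C/N)$ for the three groups.

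As in [13], write a Haar element of $U(N/2)$ as $e^{\phi J}g'$. Here $g'$ is Haar on $SU(N/2)$, and $\phi$ is independent and uniform on $[0,4\pi/N]$. Functions $p,q$ of $\phi$ satisfy
$$|\operatorname{Cov}(p,q)|\le(4\pi/N)^2\,\mathbb E|p'|\,\sup|q'|.$$
Also $|\partial_\phi\Phi|\le\|\nabla\Phi\|_1$ and $|\partial_\phi\Psi|\le N\|\nabla\Psi\|$. The law of total covariance gives $\mathrm{CI}(C/N)$.

Finally, let $g_t=(L_t,R_t)$, with semigroup $\mathcal P_u\Phi(g)=\mathbb E\Phi(gg_u)$. Then $\nabla\mathcal P_u\Phi(g)=\mathbb E[g_u\nabla\Phi(gg_u)g_u^{-1}]$. So $\|\nabla\mathcal P_u\Phi\|\le\mathcal P_u\|\nabla\Phi\|$, and likewise for the trace norm. With $Z_\alpha=\frac12(r^{(1)}_\alpha-r^{(2)}_\alpha)$,
$$\operatorname{Cov}(\Phi(g_t),\Psi(g_t))=\int_0^t\mathbb E\Big[2\sum_\alpha(Z_\alpha\mathcal P_{t-u}\Phi)(Z_\alpha\mathcal P_{t-u}\Psi)(g_u)\Big]du .$$
The bracket is at most $\|\nabla\mathcal P_{t-u}\Phi\|_1\|\nabla\mathcal P_{t-u}\Psi\|$ in absolute value. This gives $\mathrm{CI}(t)$. ∎

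### 3.3 The smoothing function

Let $f(x)=\frac1\pi\int_{-\infty}^x\operatorname{sech}y\,dy$. It increases from $0$ to $1$, and $f(-x)=1-f(x)\le e^{-x}$. Put
$$a_s(x)=e^{isx}f'(x),\qquad b_s(x)=e^{-isx}\tanh x .$$
We write $da(H)[E]$ for the derivative of the matrix function $a$ at $H$ in the direction $E$.

**Lemma 8.** There is a finite positive measure $\omega$ with finite second moment such that, for all real symmetric $H,E$,
$$df'(H)[E]=-\int\big(a_s(H)Eb_s(H)+b_s(H)Ea_s(H)\big)\,d\omega(s).\tag{4}$$
Moreover $\|a_s(H)\|_1=\operatorname{Tr}f'(H)$, $\|b_s(H)\|\le1$, and
$$\|da_s(H)[E]\|_1\le(1+|s|)\|E\|\operatorname{Tr}f'(H),\qquad\|db_s(H)[E]\|_1\le(2+|s|)\|E\|_1 .\tag{5}$$

*Proof.* The partial fraction expansion of $\tanh$ gives
$$\kappa(u):=\frac{\tanh(u/2)}u=\sum_{l\ge1\text{ odd}}\frac4{u^2+l^2\pi^2}=\int e^{isu}\,d\omega(s),\qquad d\omega=\sum_{l\ge1\text{ odd}}\frac{2e^{-l\pi|s|}}{l\pi}\,ds .$$
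The measure $\omega$ is even, has mass $1/2$, and has finite second moment. The addition formulas give
$$\frac{f'(x)-f'(y)}{x-y}=-\kappa(x-y)\big(f'(x)\tanh y+f'(y)\tanh x\big),$$
$$\frac{\tanh x-\tanh y}{x-y}=2\kappa(2(x-y))\,(1-\tanh x\tanh y).$$
In an eigenbasis of $H$, the derivative of a matrix function multiplies the entries of $E$ by these divided differences. The first identity gives (4), and hence $\|df'(H)[E]\|_1\le\|E\|\operatorname{Tr}f'(H)$. The second gives $\|d\tanh(H)[E]\|_1\le2\|E\|_1$.

By Duhamel's formula, the derivative of $H\mapsto e^{isH}$ has norm at most $|s|$ for both matrix norms. The product rule now gives (5). ∎

## 4. Proof of Proposition 4

For $n=2$ the claim follows from Weyl's inequality, by comparison with the eigenvalues of $A$. Assume $n\ge3$ and $B\neq0$. Rescale $A$ and $B$ by a common factor so that
$$\|B\|=\beta:=\sqrt n\,(\log d)^{1/4}\ge1 .$$
It then suffices to prove the bound $C\log d$.

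Put $\hat A=A\otimes I_2$ and $\hat B=B\otimes I_2$. Take $\varepsilon=1$ if $H$ has type SO and $\varepsilon=-1$ if it has type U. Let $H_0=\hat A+W\hat BW^T$, with $W$ Haar on $K_{2n}\times K_{2m}$.

In the complex case, $H_0$ has the eigenvalues of $H$, each repeated twice. In the real case, $H_0$ is a direct sum of independent copies $H,H'$. Then $\lambda_{2i-1}(H_0)$ and $\lambda_{2i}(H_0)$ lie between $\lambda_i(H)$ and $\lambda_i(H')$. In both cases (2) gives
$$|\mathbb E\lambda_i(H)-\mathbb E\lambda_j(H_0)|\le C\beta/\sqrt n\le C\log d,\qquad j\in\{2i-1,2i\}.\tag{6}$$

To pass from $H_0$ to $\hat H$, we enlarge $K_N$ to $SO(N)$ one block at a time. Let $N\in\{2n,2m\}$ be the size of the block being changed, and list that block first. The other block, if present, is an independent Haar element $V$ of $K_{N'}$ or $SO(N')$, with $N'\ge2n$.

Let $g$ be Haar on $K_N$. For $x\in\mathbb R$ and $y\in SO(N)$, define
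$$\psi(y)=\operatorname{Tr}f\big(\hat A-x+(y\oplus V)\hat B(y\oplus V)^T\big),\qquad F(t,x)=\mathbb E\,(e^{t\Delta}\psi)(g),$$
where $\Delta$ is the Laplacian of $SO(N)$. The values $t=0$ and $t=\infty$ correspond to Haar measure on $K_N$ and on $SO(N)$. In Steps 1–4 we prove
$$|\partial_tF|\le Ce^{-(N-1)t/2}\Big(\beta^2+\beta^4\big(\tfrac1n+t\big)\Big)\,|\partial_xF| .\tag{7}$$

**Step 1: an eigenvector of $\Omega$.** The standard basis of $\mathfrak{so}(N)$ gives, for any $N\times N$ matrix $M$,
$$\sum_\alpha\xi_\alpha M\xi_\alpha=\tfrac12\big(M^T-(\operatorname{Tr}M)I\big).\tag{8}$$
Define symmetric maps on $\mathfrak{so}(N)$ by
$$\vartheta\zeta=J\zeta J^T,\qquad\varpi\zeta=\langle J,\zeta\rangle J,\qquad T=\vartheta+\varpi-\frac{1-2\varepsilon}{N-1}\,{\rm Id}.$$
Note that $\varpi=0$ when $\varepsilon=1$.

Write $\Xi(S)=\sum\operatorname{ad}_\alpha S\operatorname{ad}_\alpha$, so that $\Omega S=-2(N-2)S-2\Xi(S)$. Expanding $\sum[\xi_\alpha,J[\xi_\alpha,\zeta]J^T]$ and using (8) gives
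$$\Xi(\vartheta)=\varepsilon({\rm Id}+\vartheta)+\varpi .$$
When $\varepsilon=-1$, we have $\Xi(\varpi)\zeta=[[\zeta,J],J]=2(\vartheta\zeta-\zeta)$. In both cases, therefore, $\Xi(\vartheta+\varpi)=\vartheta+\varpi-(1-2\varepsilon){\rm Id}$. Since $\Omega\,{\rm Id}=0$, we obtain
$$\Omega T=-2(N-1)T .\tag{9}$$

**Step 2: the time derivative.** For any smooth $\chi$ and any $\zeta\in\mathfrak k$, the mean $\mathbb E\chi(ge^{u\zeta})$ does not depend on $u$. The symmetric maps ${\rm Id}+\vartheta$ and $\varpi$ have range in $\mathfrak k$. Hence they contribute nothing to $\mathbb E\,\mathcal D_T[\chi(g\,\cdot)]$, and
$$\mathbb E\,\mathcal D_T[\chi(g\,\cdot)]=-\Big(1+\frac{1-2\varepsilon}{N-1}\Big)\mathbb E\,\Delta\chi(g).$$
The factor in parentheses is at least $4/5$. Apply this to $\chi=e^{t\Delta}\psi$, conditionally on $V$. Lemma 6(3) and (9) give
$$|\partial_tF|\le2e^{-(N-1)t/2}\,\big|\mathbb E\,\mathcal D_T[\psi(gL\,\cdot\,R^{-1})]\big|,\tag{10}$$
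where $(L,R)=(L_t,R_t)$ is independent of $(g,V)$.

Set
$$W=gLR^{-1}\oplus V,\qquad Q=W\hat BW^T,\qquad\mathsf H=\hat A-x+Q,\qquad\mathcal Z=\operatorname{Tr}f'(\mathsf H).$$
By Lemma 6(1), $\mathbb E\mathcal Z=-\partial_xF$.

**Step 3: the Hessian.** For an $N\times N$ matrix $\zeta$ write $\tilde\zeta=(gL)\zeta(gL)^{-1}\oplus0$. For $\zeta\in\mathfrak{so}(N)$,
$$\psi(gLe^\zeta R^{-1})=\operatorname{Tr}f(\hat A-x+e^{\tilde\zeta}Qe^{-\tilde\zeta}).$$
By (4), the quadratic form of its Hessian is
$$\operatorname{Tr}\big(f'(\mathsf H)[\tilde\zeta,[\tilde\zeta,Q]]\big)-2\int\operatorname{Tr}\big(a_s(\mathsf H)[\tilde\zeta,Q]\,b_s(\mathsf H)[\tilde\zeta,Q]\big)\,d\omega(s).$$
Expand the commutators, noting that $f'=a_0$. We obtain a bounded number of terms, some integrated against $\omega$, of the form $\operatorname{Tr}(\tilde\zeta M\tilde\zeta M')$. Here
$$M=Q^{e_1}a_s(\mathsf H)Q^{e_2},\qquad M'=Q^{e_3}b(\mathsf H)Q^{e_4},$$
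with $b\in\{1,b_s\}$, $e_i\in\{0,1\}$ and $\sum e_i\le2$. In particular $\|M\|_1\|M'\|\le\beta^2\mathcal Z$.

Let $\Pi=I_N\oplus0$. By (8), the contribution of one such term to $\mathcal D_T$ is
$$\begin{aligned}&\tfrac12\operatorname{Tr}(\tilde JM^T\tilde JM')+\tfrac{1-\varepsilon}2\operatorname{Tr}(\tilde JM\tilde JM')\\&\quad-\tfrac{1-2\varepsilon}{2(N-1)}\big[\operatorname{Tr}(\Pi M^T\Pi M')-\operatorname{Tr}(\Pi M)\operatorname{Tr}(\Pi M')\big]\\&\quad-\tfrac\varepsilon2\operatorname{Tr}(\tilde JM)\operatorname{Tr}(\tilde JM').\end{aligned}\tag{11}$$
Since $|\operatorname{Tr}(\Pi M')|\le N\|M'\|$, the first two lines are at most $C\beta^2\mathcal Z$ in absolute value.

**Step 4: the last line of (11).** Put $\Phi=\operatorname{Tr}(\tilde JM)$ and $\Psi=\operatorname{Tr}(\tilde JM')$. They are smooth functions of $(g,L,R,V)\in SO(N)^3\times SO(N')$.

In each even dimension let $S=I\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It anticommutes with $J$ and commutes with $\hat A$ and $\hat B$. Conjugating $g,L,R,V$ by $S$ preserves their joint law. It sends $M,M',\tilde J$ to $SMS$, $SM'S$ and $-S\tilde JS$. Therefore $\mathbb E\Psi=0$, and $\mathbb E\Phi\Psi$ is a covariance.

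Differentiate $(g,L,R,V)$ in a direction $\eta$ of the product Lie algebra. For both the operator norm and the trace norm, the norm of $\dot Q=\dot{\mathsf H}$ is at most $C\beta$ times that of $\eta$. Likewise, the norm of the derivative of $\tilde J$ is at most $C$ times that of $\eta$. Lemma 8 and the product rule give
$$|\dot\Phi|\le C(1+|s|)\beta^{e_1+e_2+1}\mathcal Z\,\|\eta\|,\qquad|\dot\Psi|\le C(1+|s|)\beta^{e_3+e_4+1}\|\eta\|_1 .$$
Orthogonal projection onto the product Lie algebra contracts both norms. So by duality these inequalities bound $\|\nabla\Phi\|_1$ and $\|\nabla\Psi\|$, for the real and imaginary parts separately.

By Lemma 7, the tuple $(g,L,R,V)$ satisfies $\mathrm{CI}(C/n+t)$. Thus
$$|\mathbb E\Phi\Psi|\le C(1+|s|)^2\beta^4\big(\tfrac1n+t\big)\,\mathbb E\mathcal Z .$$
Integrating against $\omega$ and using (10) and (11) proves (7).

**Step 5: transport.** Write (7) as $|\partial_tF|\le v(t)|\partial_xF|$, and put $w(t)=\int_0^tv$. Then
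$$w(\infty)\le C\Big(\frac{\beta^2}n+\frac{\beta^4}{n^2}\Big)\le C\log d .$$
Since $\partial_xF\le0$, the function $F(t,x+w(t))$ is nonincreasing in $t$, and $F(t,x-w(t))$ is nondecreasing.

Apply this to each block in turn. Let $H_1=\hat H$, and let $F_a(x)=\mathbb E\operatorname{Tr}f(H_a-x)$ for $a=0,1$. For some $w\le C\log d$ we obtain
$$F_1(x+w)\le F_0(x)\le F_1(x-w)\qquad\text{for all }x.\tag{12}$$

Put $\bar\lambda^a_j=\mathbb E\lambda_j(H_a)$. By (2), with probability at least $1-1/(20d)$ all $2d$ eigenvalues of $H_a$ are within $C\beta\sqrt{(\log d)/n}\le C\log d$ of their means. Combine this with $f(-x)=1-f(x)\le e^{-x}$. For $w'=C'\log d$ with $C'$ large enough,
$$F_a(\bar\lambda_j^a+w')<j-\tfrac12<F_a(\bar\lambda^a_j-w').$$
The functions $F_a$ are decreasing, so (12) yields $|\bar\lambda_j^0-\bar\lambda_j^1|\le w+2w'\le C\log d$. Together with (6), this proves Proposition 4, and hence Theorem 1. ∎

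## 5. Proof of Theorem 2

We differentiate Corollary 5 with respect to $B$. Assume $\Theta\ne0$, since otherwise the claim is trivial. Use (3), and put $E=h(\Theta\Theta^T)\oplus0$. For right singular vectors use $E=0\oplus h(\Theta^T\Theta)$ instead. Let
$$H(z)=A+W(B+zE)W^*,$$
with amplification $H^{(k)}(z)$, where $k$ is a power of two.

For real $z$, let $\phi(z)$ be the average of $\lambda_i(H(z))$ over $i\in\mathcal I$. Let $\phi_k(z)$ be the average of $\lambda_j(H^{(k)}(z))$ over $(p-1)k<j\le qk$. Both functions are $1$-Lipschitz.

Put $R=\Gamma/8$. Apply Corollary 5 at the $2n+1$ points $z=lR/n$, $|l|\le n$, with $t$ replaced by $t+\sqrt{\log(2n+1)}$. Fix $W$ in the resulting event, which has probability at least $1-e^{-t^2}$.

Let $\mathcal E_k$ be the event that, at these points, all eigenvalues of $H^{(k)}(z)$ are within $\|\Theta\|\delta_t$ of their means. By (2), $\mathbb P(\mathcal E_k)\to1$. On $\mathcal E_k$,
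$$\sup_{[-R,R]}|\phi-\phi_k|\le\epsilon:=C(\|\Theta\|+\Gamma)\delta_t .\tag{13}$$

Consider the two lines $\operatorname{Re}w=\gamma_q-\Gamma/2$ and $\operatorname{Re}w=\gamma_p+\Gamma/2$. The proof of Theorem 1 and the hypothesis on $\Gamma$ show that, on $\mathcal E_k$, these lines are at distance at least $\Gamma/4$ from the spectra of $H(0)$ and $H^{(k)}(0)$. They enclose exactly the eigenvalues being averaged. For complex $|z|\le R$ and $w$ on these lines,
$$\|(w-H(z))^{-1}-(w-H(0))^{-1}\|\le\frac{2R}{(\Gamma/4)^2+(\operatorname{Im}w)^2}.$$
So the Riesz projection $\Pi(z)$ of $H(z)$ for the strip is analytic and has rank $|\mathcal I|$. Integrating along the lines gives $\|\Pi(z)-\Pi(0)\|\le1$.

Thus $\phi(z)=\operatorname{Tr}(H(z)\Pi(z))/|\mathcal I|$ extends analytically to the disc, and
$$\phi'(z)=\operatorname{Tr}(WEW^*\Pi(z))/|\mathcal I|,\qquad|\phi'(z)|\le2 .$$
The same holds for $\phi_k$.

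By Cauchy's estimates, the Taylor polynomial of $\phi-\phi_k$ of degree $l=\lceil\log_2n\rceil$ approximates it within $4R/n$ on $[-R/2,R/2]$. Bernstein's inequality for polynomials and (13) give
$$|\phi'(0)-\phi_k'(0)|\le\frac{2l}R\Big(\epsilon+\frac{4R}n\Big)\le C\Big(1+\frac{\|\Theta\|}\Gamma\Big)\delta_t\log n .$$

The relevant eigenvectors of $H(0)$ are $(\tilde u_i,\tilde v_i)/\sqrt2$, so
$$2\phi'(0)=\frac1{|\mathcal I|}\sum_{i\in\mathcal I}\tilde u_i^*h(PP^*)\tilde u_i .$$
The two lines do not meet the support of $\mu$, because $\mathbb P(\mathcal E_k)\to1$. The definition of $\mu_h$ therefore gives
$$\mathbb E[2\phi_k'(0)\mid\mathcal E_k]\to\frac n{|\mathcal I|}\,\mu_h\big([\gamma_q-\tfrac\Gamma2,\gamma_p+\tfrac\Gamma2]\big).$$
This proves the theorem. ∎

## 6. Proof of Theorem 3

In this section constants may depend on $\nu$. Put $b=\|X\|$, $\tau=(r+t)/n$ and $\chi=\sqrt{D_X}$.

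**Properties of $\chi$.** Both $\varphi$ and $\tilde\varphi$ are averages of functions $(z-x)^{-1}$ with $|x|\le b$. Hence they are log-convex, and $-\varphi'\ge\varphi^2$, $-\tilde\varphi'\ge\tilde\varphi^2$. It follows that $\chi$ is convex and decreasing, and that
$$|\chi'|\ge\chi^2,\qquad\text{equivalently}\qquad(1/\chi)'\ge1 .\tag{14}$$
Let $0\le s\le z-b$. Replacing $z$ by $z+s$ decreases $\varphi,\tilde\varphi$ by a factor at most $2$, and $|\varphi'|,|\tilde\varphi'|$ by a factor at most $4$. So $|\chi'(z+s)|\ge|\chi'(z)|/8$. Therefore, for $0<\delta<z-b$,
$$\tfrac\delta8|\chi'(z)|\le\chi(z)-\chi(z+\delta)\le\chi(z-\delta)-\chi(z).\tag{15}$$
Finally, $m\tilde\varphi\ge n\varphi\ge n\chi$.

**A relative concentration bound.** For $z>b$, define
$$\mathcal R=\begin{pmatrix}z&-X\\-X^*&z\end{pmatrix}^{-1}\succ0,\qquad\mathcal W=[u_1\cdots u_r]\oplus[v_1\cdots v_r],$$
$$M=\mathcal W^*\mathcal R\mathcal W,\qquad\Phi=\varphi I_r\oplus\tilde\varphi I_r .$$
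We claim that for each fixed $z$, with probability at least $1-e^{-t}/(2r)$, the matrix $M$ is invertible and
$$(1-\eta)\Phi\preceq M\preceq(1+\eta)\Phi,\qquad\eta=\frac C{\chi(z)}\Big(\sqrt{\tau|\chi'(z)|}+\frac\tau{z-b}\Big).\tag{16}$$

Consider first the i.i.d. model. Fix $w=(x,y)$ with $w^*\Phi w=1$. Then $\mathcal Ww=SZ$, where $S=\frac{|x|}{\sqrt n}I_n\oplus\frac{|y|}{\sqrt m}I_m$. The vector $Z$ is centred, has identity covariance, and is a $1$-Lipschitz image of $(G_u,G_v)$. By the log-Sobolev inequality, Lipschitz functions of $Z$ have dimension-free Gaussian concentration. Adamczak's Hanson–Wright inequality [1] then gives, for Hermitian $K$,
$$\mathbb P\big(|Z^*KZ-\operatorname{Tr}K|>C(\sqrt s\,\|K\|_{HS}+s\|K\|)\big)\le2e^{-s}.$$
Take $K=S\mathcal RS$. Then $\operatorname{Tr}K=1$. Since $\|S\|^2\le1/(n\chi)$,
$$\|K\|\le\frac1{n\chi\,(z-b)},\qquad\|K\|_{HS}^2\le\|S\|^2\big(|x|^2|\varphi'|+|y|^2|\tilde\varphi'|\big)\le\frac{2|\chi'|}{n\chi^2}.$$
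Take $s=C(r+t)$ and a union bound over a $\frac14$-net of unit vectors $\Phi^{1/2}w$, of size at most $9^{4r}$. This proves (16). The same argument gives $\|\mathcal W^*\mathcal W-I\|\le C\sqrt\tau<\frac12$, so $M$ is invertible.

Orthonormalization replaces $M$ by $T^*MT$, where $T$ is block diagonal and $\|T^*T-I\|\le C\sqrt\tau$. The matrix $T$ commutes with $\Phi$, and $\sqrt\tau\le\sqrt{\tau|\chi'|}/\chi$ by (14). So (16) persists with a larger constant.

**Counting singular values.** We count by inertia, as in [11]. Let $\Theta_r=\operatorname{diag}(\theta_1,\dots,\theta_r)$ and $\mathcal T=\left(\begin{smallmatrix}0&\Theta_r\\\Theta_r&0\end{smallmatrix}\right)$, and write $\sigma_i=\sigma_i(X+P)$. The number of $\sigma_i$ exceeding $z$ equals the number of positive eigenvalues of $\mathcal W\mathcal T\mathcal W^*-\mathcal R^{-1}$. This equals the number of eigenvalues of $M^{1/2}\mathcal TM^{1/2}$ exceeding $1$, which is the number of positive eigenvalues of $\mathcal T-M^{-1}$.

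For $a>0$, the matrix $\mathcal T-(a\Phi)^{-1}$ splits into $2\times2$ blocks. It has one positive eigenvalue for each $j$ with $a\theta_j\chi(z)>1$, and no others. So (16) gives
$$(1+\eta)\chi(z)\le\frac1{\theta_i}\ \Rightarrow\ \sigma_i\le z,\qquad(1-\eta)\chi(z)>\frac1{\theta_i}\ \Rightarrow\ \sigma_i>z .\tag{17}$$

For $0<\delta<z-b$, the arithmetic–geometric mean inequality gives
$$\eta\chi(z)\le\tfrac\delta8|\chi'(z)|+C_1\tau/\delta .$$
Write $\theta=\theta_i$ and $\rho=\rho_X(\theta)$, so that $\chi(\rho)=1/\theta$. Choose $\delta=2\theta\sqrt{C_1\tau}$, which is at most $\theta/2$ if $c$ is small. At $z=\rho+2\delta$, (14) and (15) give
$$(1+\eta)\chi(z)\le\chi(\rho+\delta)+\frac\delta{4\theta^2}\le\frac1{\theta+\delta}+\frac\delta{4\theta^2}\le\frac1\theta .$$
If $\rho>b+3\delta$, then at $z=\rho-2\delta$ they give
$$(1-\eta)\chi(z)\ge\chi(\rho-\delta)-\frac\delta{4\theta^2}\ge\frac1{\theta-\delta}-\frac\delta{4\theta^2}>\frac1\theta .$$
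If instead $\rho\le b+3\delta$, then $\max(\sigma_i,b)\ge\rho-3\delta$ trivially. By (17), in all cases $|\max(\sigma_i,b)-\rho|\le3\delta$. A union bound over the at most $2r$ values of $z$ proves the inequality of Theorem 3.

**The limit (1) for $r=o(n)$.** Condition on $X$, take $t=2\log n$, and apply the Borel–Cantelli lemma. Under the hypotheses of [7], the increasing functions $\rho_X$ converge pointwise to the continuous function $\rho$ of (1). This includes $\theta=0$ if we set $\rho_X(0)=\|X\|$. The convergence is therefore uniform on bounded intervals.

For $i\le r$, Weyl's inequality gives $\sigma_i(X+P)\ge\sigma_{2r}(X)$. Since $r=o(n)$, both $\sigma_{2r}(X)$ and $\|X\|$ tend to the right edge of the limit measure. So the maximum with $\|X\|$ can be dropped in the limit. ∎

## References

1. R. Adamczak, A note on the Hanson–Wright inequality for random vectors with dependencies, *Electron. Commun. Probab.* 20 (2015).
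2. A. Bandeira, M. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, *Invent. Math.* 234 (2023).
3. A. Bandeira, G. Cipolloni, D. Schröder, R. van Handel, Matrix concentration inequalities and free probability II. Two-sided bounds and applications, arXiv:2406.11453.
4. Z. Bao, L. Erdős, K. Schnelli, Spectral rigidity for addition of random matrices at the regular edge, *J. Funct. Anal.* 279 (2020).
5. S. Belinschi, H. Bercovici, M. Capitaine, M. Février, Outliers in the spectrum of large deformed unitarily invariant models, *Ann. Probab.* 45 (2017).
6. F. Benaych-Georges, Rectangular random matrices, related convolution, *Probab. Theory Related Fields* 144 (2009).
7. F. Benaych-Georges, R. R. Nadakuditi, The singular values and vectors of low rank perturbations of large rectangular random matrices, *J. Multivariate Anal.* 111 (2012); arXiv:1103.2221.
8. B. Collins, C. Male, The strong asymptotic freeness of Haar and deterministic matrices, *Ann. Sci. Éc. Norm. Supér.* 47 (2014).
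9. X. Ding, High dimensional deformed rectangular matrices with applications in matrix denoising, arXiv:1702.06975.
10. N. Forner, A. Maloney, B. Rosenow, BBP phase transition for an extensive number of outliers, arXiv:2511.18501.
11. J. Huang, Mesoscopic perturbations of large random matrices, arXiv:1412.4193.
12. I. Landau, G. Mel, S. Ganguli, Singular vectors of sums of rectangular random matrices and optimal estimation of high-rank signals: the extensive spike model, *Phys. Rev. E* 108 (2023).
13. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.
14. F. Parraud, Asymptotic expansion of smooth functions in deterministic and iid Haar unitary matrices, and application to tensor products of matrices, arXiv:2302.02943.
15. D. Voiculescu, Limit laws for random matrices and free products, *Invent. Math.* 104 (1991).
16. Y. Zhang, H. C. Ji, R. Venkataramanan, M. Mondelli, Optimal estimation in orthogonally invariant generalized linear models: spectral initialization and approximate message passing, arXiv:2602.09240.
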